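\documentclass[10pt]{amsart}

\usepackage{amssymb,bm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\roman*)}}

\newcommand{\nc}{\newcommand}
\nc{\al}{\alpha}
\nc{\ga}{\gamma}
\nc{\la}{\lambda}
\nc{\Ga}{\Gamma}
\nc{\Z}{\mathbb{Z}}
\nc{\C}{\mathbb{C}}
\nc{\mfg}{\mathfrak{g}}
\nc{\mfh}{\mathfrak{h}}
\nc{\mfk}{\mathfrak{k}}
\nc{\mfn}{\mathfrak{n}}
\nc{\mfs}{\mathfrak{s}}
\nc{\mfsl}{\mathfrak{sl}}
\nc{\mcJ}{\mathcal{J}}
\nc{\ad}{\mathrm{ad}}
\nc{\Ad}{\mathrm{Ad}}
\nc{\Sp}{\mathrm{Sp}}
\nc{\CDec}{\mathrm{CDec}}
\nc{\GSat}{\mathrm{GSat}}
\nc{\fin}{\hfill\ensuremath{\diamond}}

\begin{document}

\title[Subalgebras defined by generalized Satake diagrams]
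{Lie subalgebras defined by generalized Satake diagrams:\\
a short proof in terms of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compatible decoration of the Dynkin diagram of a complex semisimple Lie algebra $\mfg$ determines an automorphism $\theta$ and a subalgebra $\mfk$, whose generators include the elements $f_i+\ga_i\theta(f_i)$.
V.~Regelskis and B.~Vlaar proved that $\mfk$ has the expected basis, and meets the Cartan subalgebra $\mfh$ in $\mfh^\theta$, exactly when the decoration is a generalized Satake diagram and the $\ga_i$ obey a symmetry condition.
Their proof rests on an inductive computation of all deformed Serre relations of $\mfk$.
We prove the full theorem without this computation.
A comparison of weights settles each Serre relation unless $\al_i-\theta(\al_i)$ takes one of three values.
Two of these are dealt with by the Cayley-Hamilton theorem and by a conjugation, and the third produces the conditions in the theorem.
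\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mfg$ be a complex semisimple Lie algebra with Cartan subalgebra $\mfh$ and Chevalley generators $e_i,f_i,h_i$ ($i\in I$).
The involutions of $\mfg$ are encoded by Satake diagrams $(X,\tau)$, and their fixed-point subalgebras have generators which can be read off from the diagram, see \cite{Le02,Ko14}.
The recipe makes sense for any \emph{compatible decoration} $(X,\tau)$.
It yields an automorphism $\theta$, in general not involutive, and a subalgebra $\mfk$ generated by $\mfg_X$, $\mfh^\theta$ and elements $b_i=f_i+\ga_i\theta(f_i)$ for $i\notin X$.
In the absence of an involution fixing these generators, there is no evident upper bound on the size of $\mfk$.

The main theorem of Regelskis and Vlaar \cite[Thm.~3.1]{RV20} determines when $\mfk$ is as small as a fixed-point subalgebra would be.
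It concerns three properties: the $b_i$ satisfy the Serre relations up to lower terms; $\mfk$ has a basis modelled on one of $\mfn^+_X\oplus\mfh^\theta\oplus\mfn^-$; and $\mfk\cap\mfh=\mfh^\theta$.
Each holds if and only if $(X,\tau)$ is a \emph{generalized Satake diagram}, a notion originating with A.~Heck \cite{He84}, and $\bm\ga=(\ga_i)$ lies in an explicit set $\Ga$.
The theorem was extended to Kac-Moody algebras in \cite[Sec.~3]{RV22} and forms the classical background to the universal K-matrices of \cite{AV22}.

Most of the work in \cite{RV20} goes into the \emph{Serre elements} $S_{ij}=\ad(b_i)^{1-a_{ij}}(b_j)$.
An appendix there determines $\ad(b_i)^m(b_j)$ for every $m$, by recursions which involve the signs in $\theta^2$ and an auxiliary family of integers.
The outcome is a formula for $S_{ij}$ with eight cases, see \cite[Lemmas A.1--A.3 and Eq.~(3.7)]{RV20}; a precursor is \cite[Lemma 2.16]{RV16}.

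The purpose of this note is to prove the whole theorem, Theorem \ref{thm:main} below, without these recursions.
Put $\nu_i=\al_i-\theta(\al_i)$ and $\la_{ij}=(1-a_{ij})\al_i+\al_j$.
The weights which can occur in $S_{ij}$ form a $\theta$-stable set, and $\al_j$ occurs only once in $\la_{ij}$.
These two observations force $S_{ij}\in\mfn_X^+$ unless
\[
\nu_i=2\al_i, \qquad \nu_i=\la_{ij}-\al_i \qquad\text{or}\qquad \nu_i=\la_{ij}.
\]
In the first case the required relation is the Cayley-Hamilton identity for $\ad(b_i)$ on an $\mfsl_2$-module.
In the second, $b_i$ is conjugate to $f_i$ and the relation follows from the undeformed one.
The third case is the only obstruction, and it accounts at once for the condition on $(X,\tau)$ and the condition on $\bm\ga$.
Only here do we evaluate a Serre element, by one line in $\mfsl_2\oplus\mfsl_2$ and one in $\mfsl_3$.
We need no classification of diagrams and no formula for $\theta^2$.

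Several ingredients have precedents.
For quantum symmetric pairs, G.~Letzter \cite[Sec.~7]{Le02} and S.~Kolb \cite[Sec.~5]{Ko14} show that the Serre elements are of lower order before computing them.
They combine weight constraints with the coproduct and certain projections on $U_q(\mfg)$; this is the earlier argument closest in spirit to ours.
Weight constraints also enter the induction steps in \cite{RV20}.
Our deduction of the basis from the Serre relations is essentially that of \cite{RV20}, phrased in terms of an associated graded Lie algebra as in J.~Stokman's work \cite{St20} on the case $X=\emptyset$, $\tau=\mathrm{id}$.
The link between relations of Dolan-Grady type and the spectrum of $b_i$ is familiar from Onsager algebras and from $\imath$divided powers, cf.~\cite{CLW21}.
Conjugation of Chevalley generators is used as a source of deformed Serre relations in \cite{BGG25}.

Two recent papers treat neighbouring questions.
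In \cite{KY26} short star products give conceptual proofs of results on the quantization of $\mfk$, such as the existence of the bar involution.
In \cite{AMS26} analogues of $\mfk$ in matrix Lie superalgebras are shown to be proper subalgebras by classifying the diagrams and exhibiting invariants.

\subsection{Outline}

Section \ref{sec:Lie} contains the definitions and the three textbook facts on which the proof depends.
In Section \ref{sec:k} we analyse the Serre elements in Lemmas \ref{lem:weights}--\ref{lem:obstruction} and deduce Theorem \ref{thm:main}.
No result of \cite{RV20} is used; references to that paper follow the numbering of its arXiv version.
Definitions, examples and remarks are closed by $\diamond$.

\section{Semisimple Lie algebras and decorated Dynkin diagrams} \label{sec:Lie}

Let $A=(a_{ij})_{i,j\in I}$ be the Cartan matrix of the finite-dimensional complex semisimple Lie algebra $\mfg=\mfn^+\oplus\mfh\oplus\mfn^-$, with the convention $\al_j(h_i)=a_{ij}$ for the simple roots.
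Write $Q$ for the root lattice, $Q^+=\sum_i\Z_{\ge0}\al_i$, $\Phi$ for the set of roots and $\Phi^+=\Phi\cap Q^+$.
The relation $\mu\le\mu'$ means $\mu'-\mu\in Q^+$.
The weight space of $\mu\in Q$ is denoted $\mfg_\mu$, so that $\mfg_0=\mfh$ and $\mfg_\mu=0$ for $\mu\notin\Phi\cup\{0\}$.
Set $\mfs_i=\Sp\{e_i,h_i,f_i\}\cong\mfsl_2$ and, for $i\ne j$,
\[
M_{ij}=1-a_{ij}, \qquad \la_{ij}=M_{ij}\al_i+\al_j .
\]
The following facts are standard, see \cite[\S8.4, \S10.1, \S18]{Hu72} and \cite[Thms.~1.2 and 9.11]{Ka90}.
\begin{enumerate}[label=(F\arabic*)]
\item We have $\Phi=\Phi^+\cup(-\Phi^+)$ and $\Phi\cap\Z\al_i=\{\pm\al_i\}$.
\item For $i\ne j$ and either sign, $\bigoplus_{n\in\Z}\mfg_{\pm(n\al_i+\al_j)}$ is a simple $\mfs_i$-module of dimension $M_{ij}$, whose nonzero summands are those with $0\le n<M_{ij}$.
In particular $\mfg_{\pm\la_{ij}}=0$, and $\ad(f_i)$ maps $\mfg_{n\al_i+\al_j}$ bijectively onto $\mfg_{(n-1)\al_i+\al_j}$ if $0<n<M_{ij}$.
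\item (Serre's theorem.) The Lie algebra $\mfn^-$ is presented by the generators $f_i$ and the relations $\ad(f_i)^{M_{ij}}(f_j)=0$ for $i\ne j$.
\end{enumerate}

\subsection{Compatible decorations and the weights $\nu_i$}

For $X\subseteq I$ let $\mfg_X$ be the subalgebra generated by the $\mfs_k$ with $k\in X$, let $w_X$ be the longest element of its Weyl group, and put $\mfn_X^+=\mfn^+\cap\mfg_X$, $Q_X=\sum_{k\in X}\Z\al_k$ and $Q_X^+=Q_X\cap Q^+$.
The set $\CDec(A)$ of \emph{compatible decorations} consists of the pairs $(X,\tau)$ where $\tau$ is a diagram automorphism with $\tau^2=\mathrm{id}$, $\tau(X)=X$ and $w_X(\al_k)=-\al_{\tau(k)}$ for all $k\in X$.
Fix such a pair and let
\[
\theta=\Ad(w_X)\,\tau\,\omega\in\mathrm{Aut}(\mfg).
\]
Here $\omega$ is the Chevalley involution $e_i\leftrightarrow-f_i$, the map $\tau$ relabels the generators, and $\Ad(w_X)$ is the product of the automorphisms $\exp(\ad\,e_k)\exp(-\ad\,f_k)\exp(\ad\,e_k)$ along a reduced expression for $w_X$.
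On $\mfh$ and $\mfh^*$ the map $\theta$ acts as the involution $-w_X\tau$, and $\theta(\mfg_\mu)=\mfg_{\theta(\mu)}$.

Since $w_X$ acts trivially on $Q/Q_X$, the definition and (F1) give
\begin{equation} \label{theta:simple}
\theta(\al_i)=\al_i \quad\text{if } i\in X, \qquad\quad
-\theta(\al_i)\in\Phi^+\cap(\al_{\tau(i)}+Q_X^+) \quad\text{if } i\notin X.
\end{equation}
Thus $\theta(\mfn_X^+)=\mfn_X^+$, and the coroot $h_i$ lies in $\mfh^\theta$ if and only if $i\in X$.
By looking at the coefficients of the $\al_i$ with $i\notin X$ we also see that
\begin{equation} \label{theta:positive}
\mu\in\Phi^+ \text{ and } \theta(\mu)\in\Phi^+ \quad\Longrightarrow\quad \mfg_\mu\subseteq\mfn_X^+ .
\end{equation}
For $i\in I$ define
\[
\nu_i=\al_i-\theta(\al_i)\in Q^+ .
\]
This weight is zero precisely if $i\in X$.
It satisfies $\theta(\nu_i)=-\nu_i$ and so vanishes on $\mfh^\theta$.

\subsection{Generalized Satake diagrams and their parameters}

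Let $i\in I\setminus X$ and $j\in I\setminus\{i\}$ be such that no node of $X\setminus\{j\}$ neighbours $i$ or $j$.
We say that $(i,j)$ is
\begin{itemize}
\item a \emph{pair of type ${\rm A}_1\times{\rm A}_1$} if $j=\tau(i)$ and $a_{ij}=0$;
\item a \emph{pair of type ${\rm A}_2$} if $\tau(i)=i$, $j\in X$ and $a_{ij}=a_{ji}=-1$.
\end{itemize}

\begin{defn} \label{defn:GSat}
The set $\GSat(A)$ of \emph{generalized Satake diagrams} consists of the compatible decorations without pairs of type ${\rm A}_2$.
The set $\Ga$ consists of all $\bm\ga\in(\C^\times)^{I\setminus X}$ such that $\ga_i=\ga_j$ for every pair $(i,j)$ of type ${\rm A}_1\times{\rm A}_1$. \fin
\end{defn}

These are the sets of \cite[Def.~1 and Sec.~3.1]{RV20}, put into words.
Indeed, a pair of type ${\rm A}_2$ is the subdiagram forbidden there: a $\tau$-orbit outside $X$ which, with the neighbouring components of $X$, forms one white and one black node joined by a single edge.
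The pairs of type ${\rm A}_1\times{\rm A}_1$ are the two-element $\tau$-orbits outside $X$ not represented in the set called $I_{\rm diff}$ there.

\section{The subalgebra $\mfk$ and its Serre elements} \label{sec:k}

\begin{defn}[{\cite[Def.~2]{RV20}}]
Given $(X,\tau)\in\CDec(A)$ and $\bm\ga\in(\C^\times)^{I\setminus X}$, put $b_i=f_i$ for $i\in X$ and $b_i=f_i+\ga_i\theta(f_i)$ for $i\notin X$.
We write $\mfk$ for the subalgebra generated by $\mfg_X$, $\mfh^\theta$ and all $b_i$. \fin
\end{defn}

For all $i\in I$ and $h\in\mfh^\theta$ we have
\begin{equation} \label{b:basic}
b_i\in\mfg_{-\al_i}+\mfg_{\nu_i-\al_i}, \qquad
[h,b_i]=-\al_i(h)\,b_i, \qquad
[\mfn_X^+,b_i]\subseteq\mfn_X^+\oplus\mfh^\theta .
\end{equation}
The first statement holds by definition and the second follows because $\nu_i(h)=0$.
For the third, if $i\in X$ then $[\mfn_X^+,f_i]\subseteq\mfn_X^++\C h_i$.
If $i\notin X$ then $[\mfn_X^+,f_i]=0$, and applying $\theta$ gives $[\mfn_X^+,\theta(f_i)]=0$.

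\subsection{Weights of the Serre elements}

For distinct $i,j\in I$ let
\[
S_{ij}=\ad(b_i)^{M_{ij}}(b_j)\in\mfk .
\]
In this subsection we abbreviate $M=M_{ij}$ and $\la=\la_{ij}$.

\begin{lemma} \label{lem:weights}
If $S_{ij}\notin\mfn_X^+$ then $\nu_i\in\{2\al_i,\ \la-\al_i,\ \la\}$.
\end{lemma}

\begin{proof}
By \eqref{b:basic}, $S_{ij}$ is a sum of vectors of weights $-\la+r\nu_i+s\nu_j$ with $0\le r\le M$ and $0\le s\le1$.
The involution $\theta$ permutes these weights, by $(r,s)\mapsto(M-r,1-s)$.
If all those lying in $\Phi\cup\{0\}$ were positive roots, \eqref{theta:positive} would give $S_{ij}\in\mfn_X^+$.
Hence for some $r,s$ we have
\[
\kappa:=\la-r\nu_i-s\nu_j\in\Phi^+\cup\{0\}.
\]
If $s\nu_j\ne0$ then $\nu_j\le\la$, that is, the positive root $-\theta(\al_j)$ is at most $M\al_i$.
It then equals $\al_i$ by (F1), so that $\nu_j=\al_i+\al_j=\nu_i$.
In any case, therefore, $\kappa=\la-t\nu_i$ with $t\in\Z_{\ge0}$, and $t\nu_i\ne0$ because $\la\notin\Phi\cup\{0\}$.

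It follows that $-\theta(\al_i)=\nu_i-\al_i$ is a positive root below $\la$.
If it does not involve $\al_j$ then it equals $\al_i$, and $\nu_i=2\al_i$.
If it does involve $\al_j$ then $t=1$ and $\kappa\in\Z\al_i$, since $\al_j$ has coefficient $1$ in $\la$.
By (F1) we then have $\la-\nu_i=\kappa\in\{\al_i,0\}$.
\end{proof}

The first two exceptional values of $\nu_i$ only contribute terms of lower order.

\begin{lemma} \label{lem:lower} \mbox{}
\begin{enumerate}
\item If $\nu_i=2\al_i$ then $S_{ij}\in\Sp\{\ad(b_i)^m(b_j)\mid 0\le m<M\}$.
\item If $\nu_i=\la-\al_i$ then $S_{ij}\in\C b_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $\theta(\al_i)=-\al_i$, so $\theta(\mfs_i)=\mfs_i$ and $b_i\in\mfs_i$.
By (F2), $f_j$ lies in a simple $\mfs_i$-submodule $V\subseteq\mfg$ of dimension $M$.
Then $\theta(V)$ is also a simple $\mfs_i$-module of dimension $M$, hence isomorphic to $V$.
So $\ad(b_i)$ has the same characteristic polynomial $p$ on $V$ and on $\theta(V)$, and $p$ is monic of degree $M$.
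As $b_j\in V+\theta(V)$, the Cayley-Hamilton theorem gives $p(\ad(b_i))(b_j)=0$.

(ii) Here $i\notin X$ and $-\theta(\al_i)=(M-2)\al_i+\al_j$.
By \eqref{theta:simple} we have $M\ge2$, and either $j\in X$ or $-\theta(\al_i)=\al_j$.
Accordingly $\nu_j=0$ or $\nu_j=\nu_i$, so that
\[
b_j\in U:=\mfg_{-\al_j}+\mfg_{\nu_i-\al_j}.
\]
Since $\nu_i=(M-1)\al_i+\al_j$, (F2) provides $z\in\mfg_{\nu_i}$ with $[z,f_i]=\ga_i\theta(f_i)$.
Again by (F2), the weight spaces of
\[
2\nu_i-\al_i=-\theta(\la) \qquad\text{and}\qquad 2\nu_i-\al_j=\la+(M-2)\al_i
\]
are zero.
Hence the automorphism $\phi=\exp(\ad(z))$ sends $f_i$ to $b_i$ and preserves $U$.
We conclude that
\[
S_{ij}\in\phi\big(\ad(f_i)^M(U)\big)\subseteq\phi(\mfg_{-\la}+\mfg_{-\al_i})=\C b_i. \qedhere
\]
\end{proof}

The remaining value gives rise to both conditions of Definition \ref{defn:GSat}.

\begin{lemma} \label{lem:obstruction}
If $\nu_i=\la_{ij}$ then $S_{ij}\in\mfh$.
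Moreover, $S_{ij}\in\mfh^\theta$ for all pairs $(i,j)$ with $\nu_i=\la_{ij}$ if and only if $(X,\tau)\in\GSat(A)$ and $\bm\ga\in\Ga$.
\end{lemma}

\begin{proof}
Suppose $\nu_i=\la$, so that $i\notin X$ and $-\theta(\al_i)=(M-1)\al_i+\al_j$.
By \eqref{theta:simple}, either $j=\tau(i)$ and $M=1$, or $j\in X$, $\tau(i)=i$ and $M=2$.
For $k\in X$ we have $Ma_{ki}+a_{kj}=\nu_i(h_k)=0$, which gives $a_{ki}=a_{kj}=0$ if $k\ne j$ and $a_{ji}=-1$ if $k=j$.
Hence $(i,j)$ is a pair of type ${\rm A}_1\times{\rm A}_1$ or ${\rm A}_2$.
Conversely, for such pairs $w_X(\al_{\tau(i)})$ equals $\al_j$ or $\al_i+\al_j$, respectively, so that $\nu_i=\la$.
We now expand $S_{ij}$ for both types, omitting the terms in $\mfg_{\pm\la}=0$.

In type ${\rm A}_1\times{\rm A}_1$ the subalgebra $\mfs_i\oplus\mfs_j$ commutes with $\mfg_X$, so $\theta$ acts on it as $\tau\omega$.
Thus
\[
S_{ij}=[f_i-\ga_ie_j,\,f_j-\ga_je_i]=\ga_jh_i-\ga_ih_j .
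\]
Since $\theta$ swaps $h_i$ and $-h_j$, this lies in $\mfh^\theta$ if and only if $\ga_i=\ga_j$.

In type ${\rm A}_2$ we have $b_j=f_j$ and $b_i=f_i+y$ with $0\ne y\in\mfg_{\al_i+\al_j}$.
By (F2), $[y,f_j]\in\C^\times e_i$ and $[y,f_i]\in\C e_j$.
Thus
\[
S_{ij}=[f_i,[y,f_j]]+[y,[f_i,f_j]]=2[f_i,[y,f_j]]+[[y,f_i],f_j]\in\C^\times h_i+\C h_j .
\]
Since $h_j\in\mfh^\theta$ and $h_i\notin\mfh^\theta$, this never lies in $\mfh^\theta$.
\end{proof}

\begin{exam}
The following comparisons with \cite[Eq.~(3.7)]{RV20} are not needed in the sequel.
\begin{enumerate}
\item In type ${\rm G}_2$ with $X=\{j\}$ and $a_{ij}=-3$ we have $\nu_i=2\al_i+\al_j=\la-2\al_i$.
Lemma \ref{lem:weights} gives $S_{ij}\in\C e_j$ at once.
The exact value $-18\ga_i^2e_j$ is irrelevant to the theorem.
\item In Lemma \ref{lem:lower} (i) the element $b_i=f_i-\ga_ie_i$ is conjugate in $\mfs_i$ to $\sqrt{-\ga_i}\,h_i$, whence $p(x)=\prod_{n=0}^{M-1}\big(x-(M-1-2n)\sqrt{-\ga_i}\big)$.
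For $M=4$ this is $x^4+10\ga_ix^2+9\ga_i^2$, in agreement with the coefficients found by recursion in \cite{RV20}. \fin
\end{enumerate}
\end{exam}

\subsection{The structure theorem for $\mfk$}

For a word $\bm k=(k_1,\dots,k_\ell)\in I^\ell$ of length $|\bm k|=\ell\ge1$ set $\al_{\bm k}=\al_{k_1}+\dots+\al_{k_\ell}$ and
\[
b_{\bm k}=\ad(b_{k_1})\cdots\ad(b_{k_{\ell-1}})(b_{k_\ell}), \qquad
f_{\bm k}=\ad(f_{k_1})\cdots\ad(f_{k_{\ell-1}})(f_{k_\ell}).
\]
Let $\mcJ$ be any set of words such that $(f_{\bm k})_{\bm k\in\mcJ}$ is a basis of $\mfn^-$.

\begin{thrm}[{\cite[Thm.~3.1]{RV20}}] \label{thm:main}
For $(X,\tau)\in\CDec(A)$ and $\bm\ga\in(\C^\times)^{I\setminus X}$ the four conditions below are equivalent.
\begin{enumerate}
\item $(X,\tau)\in\GSat(A)$ and $\bm\ga\in\Ga$.
\item $\ad(b_i)^{M_{ij}}(b_j)\in\mfn_X^++\mfh^\theta+\Sp\{b_{\bm k}\mid\al_{\bm k}<\la_{ij}\}$ for all distinct $i,j\in I$.
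\item $\mfk=\mfn_X^+\oplus\mfh^\theta\oplus\bigoplus_{\bm k\in\mcJ}\C b_{\bm k}$ as $\mfh^\theta$-modules.
\item $\mfk\cap\mfh=\mfh^\theta$.
\end{enumerate}
\end{thrm}

\begin{proof}
First note that, without any hypothesis,
\begin{equation} \label{independent}
\text{the $b_{\bm k}$ with $\bm k\in\mcJ$ are linearly independent modulo $\mfn^+\oplus\mfh$.}
\end{equation}
Indeed, grade $\mfg$ by the height of weights, so that $b_{\bm k}$ is $f_{\bm k}$ plus terms of degree greater than $-|\bm k|$.
If $\ell$ is the greatest length occurring in a nontrivial combination of these $b_{\bm k}$, its component of degree $-\ell$ is a nontrivial combination of basis vectors $f_{\bm k}$, and so is nonzero.

\begin{description}[font=\normalfont,leftmargin=1em,itemsep=2pt]
\item[(i) $\Longrightarrow$ (ii)]
Combine Lemmas \ref{lem:weights}, \ref{lem:lower} and \ref{lem:obstruction}.

\item[(ii) $\Longrightarrow$ (iii)]
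For $n\ge0$ let $F_n=\mfn_X^++\mfh^\theta+\Sp\{b_{\bm k}\mid|\bm k|\le n\}\subseteq\mfk$.
By \eqref{b:basic} each $\ad(b_i)$ maps $F_n$ into $F_{n+1}$, so the iterated commutator $\ad(b_{\bm k})$ maps $F_n$ into $F_{n+|\bm k|}$.
As $F_0$ is a subalgebra, we obtain $[F_m,F_n]\subseteq F_{m+n}$ for all $m,n\ge0$, and hence $\bigcup_nF_n=\mfk$.

Consider the graded Lie algebra $L=\bigoplus_{n\ge1}F_n/F_{n-1}$.
By (ii) we have $S_{ij}\in F_{M_{ij}}$, so the classes of the $b_i$ in $F_1/F_0$ satisfy the Serre relations in $L$.
By (F3) there is a homomorphism $\mfn^-\to L$ sending each $f_{\bm k}$ to the class of $b_{\bm k}$ in $F_{|\bm k|}/F_{|\bm k|-1}$.
It is surjective, so $F_n/F_{n-1}$ is spanned by the classes of the $b_{\bm k}$ with $\bm k\in\mcJ$ and $|\bm k|=n$.
Therefore $\mfk=F_0+\Sp\{b_{\bm k}\mid\bm k\in\mcJ\}$.
The sum in (iii) is direct by \eqref{independent}, and its summands are $\mfh^\theta$-stable by \eqref{b:basic}.

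\item[(iii) $\Longrightarrow$ (iv)]
By \eqref{independent} we have $\mfk\cap(\mfn^+\oplus\mfh)=\mfn_X^+\oplus\mfh^\theta$.
Now intersect with $\mfh$.

\item[(iv) $\Longrightarrow$ (i)]
Whenever $\nu_i=\la_{ij}$, the first part of Lemma \ref{lem:obstruction} gives $S_{ij}\in\mfk\cap\mfh=\mfh^\theta$.
The second part then yields (i). \qedhere
\end{description}
\end{proof}

\begin{rmk} \mbox{}
\begin{enumerate}
\item In \cite{RV20} condition (ii) is printed with direct sum signs.
They have to be read as a span, as we have done, since for instance $b_{(i,j)}=-b_{(j,i)}$.
\item The bound $M_{ij}\le4$ was never used.
Let $\mfg$ be a symmetrizable Kac-Moody algebra, let $X$ be of finite type, and let $\tau$ act on $\mfh$ as in \cite[Sec.~2.3]{RV22}.
Then (F1)--(F3) remain true, (F3) being the Gabber-Kac theorem \cite[Thm.~9.11]{Ka90}.
The automorphism $\phi$ in Lemma \ref{lem:lower} (ii) is still defined, because there $\nu_i$ is the reflection of $\al_j$ in $\al_i$ and hence a real root.
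The same proof thus establishes Theorem \ref{thm:main} in the setting of \cite{RV22}. \fin
\end{enumerate}
\end{rmk}

\begin{thebibliography}{AMS26}

\bibitem[AMS26]{AMS26}
D.~Algethami, A.~Mudrov, V.~Stukopin,
\emph{Graded Satake diagrams and super-symmetric pairs}.
arXiv:2604.03394.

\bibitem[AV22]{AV22}
A.~Appel, B.~Vlaar,
\emph{Universal K-matrices for quantum Kac-Moody algebras}.
Represent. Theory \textbf{26} (2022).
arXiv:2007.09218.

\bibitem[BGG25]{BGG25}
A.~Berenstein, A.~Gainutdinov, V.~Gorbounov,
\emph{Generalized electrical Lie algebras}.
Adv. Math. \textbf{478} (2025), 110405.
arXiv:2405.02956.

\bibitem[CLW21]{CLW21}
X.~Chen, M.~Lu, W.~Wang,
\emph{A Serre presentation for the $\imath$quantum groups}.
Transform. Groups \textbf{26} (2021).

\bibitem[He84]{He84}
A.~Heck,
\emph{Involutive automorphisms of root systems}.
J. Math. Soc. Japan \textbf{36} (1984).

\bibitem[Hu72]{Hu72}
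J.~E.~Humphreys,
\emph{Introduction to Lie algebras and representation theory}.
Springer, 1972.

\bibitem[Ka90]{Ka90}
V.~G.~Kac,
\emph{Infinite dimensional Lie algebras}.
Third edition, Cambridge University Press, 1990.

\bibitem[Ko14]{Ko14}
S.~Kolb,
\emph{Quantum symmetric Kac-Moody pairs}.
Adv. Math. \textbf{267} (2014).
arXiv:1207.6036.

\bibitem[KY26]{KY26}
S.~Kolb, M.~Yakimov,
\emph{Short star products for quantum symmetric pairs and applications}.
arXiv:2603.06132.

\bibitem[Le02]{Le02}
G.~Letzter,
\emph{Coideal subalgebras and quantum symmetric pairs}.
In: New directions in Hopf algebras, MSRI Publ. \textbf{43}, Cambridge University Press, 2002.
arXiv:math/0103228.

\bibitem[RV16]{RV16}
V.~Regelskis, B.~Vlaar,
\emph{Reflection matrices, coideal subalgebras and generalized Satake diagrams of affine type}.
arXiv:1602.08471.

\bibitem[RV20]{RV20}
V.~Regelskis, B.~Vlaar,
\emph{Quasitriangular coideal subalgebras of $U_q(\mfg)$ in terms of generalized Satake diagrams}.
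Bull. London Math. Soc. \textbf{52} (2020).
arXiv:1807.02388.

\bibitem[RV22]{RV22}
V.~Regelskis, B.~Vlaar,
\emph{Pseudo-symmetric pairs for Kac-Moody algebras}.
Contemp. Math. \textbf{780} (2022).
arXiv:2108.00260.

\bibitem[St20]{St20}
J.~V.~Stokman,
\emph{Generalized Onsager algebras}.
Algebr. Represent. Theory \textbf{23} (2020).
arXiv:1810.07408.

\end{thebibliography}

\end{document}
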